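# Exact Spin Gap of the 1D Polar Bose Gas at Weak Pairing

Claude

*Autonomous unpublished manuscript*

## Abstract

One-dimensional bosons with integer spin $S$ and attractive singlet pairing form a quasicondensate of pairs with a spin gap. Shlyapnikov and Tsvelik calculated this gap for $N=2S+1\to\infty$. We find its exact weak-pairing asymptotics, including the numerical prefactor, for every $S\ge1$ and for any strength of the density-density repulsion, from the Bogoliubov to the Tonks-Girardeau regime. The answer involves only the bare couplings and the Lieb-Liniger ground state energy. Finite spin and finite repulsion both change the exponent, so the large-$N$ formula misses the gap by an exponentially large factor. On the integrable line we express the gap through the Bethe ansatz for all $S$ and all densities. Its weak-coupling limit independently confirms our formula, prefactor included. We also obtain the spin velocity, the magnetization curve and the saturation field.

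## I. Introduction

In one dimension (1D), quantum fluctuations destroy the spin order of a polar condensate. Singlet pairs keep their algebraic correlations, while an unpaired boson costs a finite energy $m$. This gap sets the decay length of the one-body density matrix and the magnetic field at which the gas starts to magnetize. It is non-perturbative in the pairing interaction, which makes it difficult to relate to the scattering lengths.

For $S=1$, Essler, Shlyapnikov and Tsvelik [1] showed semiclassically that the spin sector is the O(3) nonlinear sigma model. This gives the leading exponent of the gap at weak repulsion. At one ratio of the couplings the spin-1 gas is integrable [2], and its magnetic properties there have been studied in detail [1,3]. An integrable line exists for every $S$ [4]. Shlyapnikov and Tsvelik [5] treated the U(1)$\times$O($N$) gas at $N\to\infty$ and found, for weak interactions,

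$$
m=\frac{8ng_0}{e}\,e^{-1/\eta},\qquad \eta=\frac1{2\pi}\sqrt{\frac{Mg_0}{n}} . \tag{1}
$$

Here $n$ is the density per component, $M$ is the atom mass and $g_0$ is the pairing constant. To our knowledge, the prefactor has not been determined at any finite $S$.

In this paper we derive the counterpart of Eq. (1) for all $S\ge1$ and arbitrary repulsion. The result is Eq. (19). We use the matching method of Hasenfratz, Maggiore and Niedermayer [6], in which a field much larger than the gap makes perturbation theory reliable. The same idea gave the correlation length of the 2D antiferromagnet [7]; for related work on the gap of 1D fermions see Ref. [8]. Since the gas is not Lorentz invariant, the field has to be supplemented by a spin twist, which determines the renormalized velocity.

The derivation is an asymptotic expansion controlled by power counting, and we do not claim mathematical rigor. Section VI checks the result by a calculation that uses neither the sigma model nor the matching.

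## II. The model

We put $\hbar=1$ and write the Hamiltonian density of Ref. [5] in Cartesian components $\psi_a$, $a=1,\dots,N$:

$$
{\cal H}=\frac1{2M}\sum_a\partial_x\psi_a^\dagger\partial_x\psi_a+\frac U2:\!\Big(\sum_a\psi_a^\dagger\psi_a\Big)^2\!:-\frac W2A^\dagger A,\qquad A=\sum_a\psi_a^2 . \tag{2}
$$

In the notation of Ref. [5], $U=g/N$, $W=g_0/N$, and the total density is $\rho=Nn$. We assume $U>W>0$. For $S=1$ this is the most general rotationally invariant contact interaction, with the usual constants $c_0=U-W$ and $c_2=W$. The gap $m$ is the energy of one unpaired boson measured from the chemical potential, so breaking a pair costs $2m$.

We introduce

$$
\nu=\frac1{N-2},\quad v=\sqrt{\frac{W\rho}{M}},\quad \beta=\sqrt{\frac{\rho}{MW}}=\frac N{2\pi\eta},\quad r=\sqrt{\frac UW-1},\quad \gamma=\frac{M(U-W)}\rho=\frac{r^2}{\beta^2}. \tag{3}
$$

Weak pairing means $\beta\to\infty$ at fixed $N$. There are two ways to take this limit:

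- **Limit A:** $r>0$ is fixed, so that the repulsion is also weak.
- **Limit B:** $\gamma>0$ is fixed and arbitrary.

The interaction in Eq. (2) consists of an SU($N$)-symmetric repulsion of strength $U-W$ and the perturbation $\frac W2(:\!\hat\rho^2\!:-A^\dagger A)$. The SU($N$) gas is a ferromagnet [9], with the Lieb-Liniger energy density $\rho^3{\cal E}(\gamma)/2M$ [10]. Its magnons have the dispersion $k^2/2M_*$ [11], and $M_*$ is known exactly [12]. By the Hellmann-Feynman theorem, $\langle:\!\hat\rho^2\!:\rangle=\rho^2{\cal E}'(\gamma)$. In a state polarized along a unit spinor $z$, the perturbation therefore has the average $\frac12W_*\rho^2(1-|z\cdot z|^2)$. The dressed parameters are

$$
\frac M{M_*}=\frac{2{\cal E}}\gamma-{\cal E}',\qquad W_*=W{\cal E}',\qquad v_*=\sqrt{\frac{W_*\rho}{M_*}},\qquad \beta_*=\sqrt{\frac\rho{M_*W_*}}=\beta\sqrt{\frac{2{\cal E}}{\gamma{\cal E}'}-1}. \tag{4}
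$$

In limit A one has ${\cal E}=\gamma-4\gamma^{3/2}/3\pi+\dots$, and hence

$$
\frac{W_*}W\simeq1-\frac{2r}{\pi\beta},\qquad \frac M{M_*}\simeq1-\frac{2r}{3\pi\beta},\qquad \beta_*\simeq\beta+\frac{2r}{3\pi}. \tag{5}
$$

At energies well below $W_*\rho$ we have $z\simeq e^{i\theta}({\bf n}+i{\bf l})$, where ${\bf n}$ is a real unit vector and ${\bf l}\perp{\bf n}$ is small. The Lagrangian contains the terms $2\rho\,{\bf l}\cdot\dot{\bf n}-2W_*\rho^2{\bf l}^2$. Eliminating ${\bf l}$, as in Ref. [1], gives at leading order the O($N$) sigma model without a topological term:

$$
{\cal L}=\frac{\beta_*}2\Big[v_*^{-1}(\partial_t{\bf n})^2-v_*(\partial_x{\bf n})^2\Big]. \tag{6}
$$

Its couplings to the sound mode $\theta$ contain at least three derivatives and are irrelevant. Half-vortices, around which ${\bf n}\to-{\bf n}$ and $\theta\to\theta+\pi$, carry momentum $\pi\rho$ and are forbidden by translation invariance. The spin quasiparticles thus have the spectrum $\sqrt{m^2+v_s^2k^2}$. Since $m$ is exponential in the coupling, its prefactor requires the $O(1)$ correction to $\beta_*$.

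Let $\psi_\pm=(\psi_1\mp i\psi_2)/\sqrt2$, and let $q=\rho_+-\rho_-$ be the associated conserved density. We add the term $-hq$ to Eq. (2) and impose the twist $\psi_\pm\propto e^{\pm ipx}$. We denote by $\Omega(h,p)$ the resulting change of the energy density at fixed $\rho$. For $h\gg m$, the exact solution of the sigma model gives [6,13]

$$
\Omega(h,0)=-\frac{h^2}{4\pi\nu v_s}\left[\ln\frac hm+\nu\ln\ln\frac hm+\ln\frac{(8/e)^\nu}{\Gamma(1+\nu)}-\frac12+O\!\left(\frac{\ln\ln(h/m)}{\ln(h/m)}\right)\right]. \tag{7}
$$

In the next two sections we calculate $\Omega$ from the gas itself, for $v_*|p|<h\ll W_*\rho$. To one loop it takes the form

$$
\Omega=-\frac{h^2}{2v_*}(\beta_*+a_h-\ell)+\frac{v_*p^2}2(\beta_*+a_p-\ell),\qquad \ell=\frac1{2\pi\nu}\left[\ln\frac{8W_*\rho}{\tilde h}+\frac12\right], \tag{8}
$$

where $\tilde h^2=h^2-v_*^2p^2$. The task is to find the constants $a_h$ and $a_p$.

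## III. Weak repulsion. Bogoliubov theory

In limit A we expand around $\psi_\pm=\sqrt{(\rho\pm q)/2}\,e^{\pm ipx}$. The classical energy density is

$$
\tfrac12(U-W)\rho^2+\tfrac12Wq^2+\rho p^2/2M-hq .
$$

It gives $q=h/W$, the chemical potential $\mu=(U-W)\rho+p^2/2M$, and

$$
\Omega_0=-\beta\left(\frac{h^2}{2v}-\frac{vp^2}2\right). \tag{9}
$$

By stationarity, the first correction is the zero-point energy evaluated on this solution. It is infrared finite, although there is no true condensate.

Consider first the $N-2$ empty components. Each has the diagonal energy $\xi_k+W\rho-p^2/2M$, where $\xi_k=k^2/2M$, and the pairing amplitude $W\sqrt{\rho^2-q^2}$. Its spectrum is

$$
E_k^2=\omega_k^2+\tilde h^2-p^2\xi_k/M+O(p^4),\qquad \omega_k^2=\xi_k(\xi_k+2W\rho).
$$

The zero-point energy is $\int\frac{dk}{4\pi}(E_k-\xi_k-W\rho+p^2/2M)$. To second order in $h$ and $p$, its change is

$$
\int\frac{dk}{4\pi}\left[\sqrt{\omega_k^2+\tilde h^2}-\omega_k+\frac{p^2}{2M}\Big(1-\frac{\xi_k}{\omega_k}\Big)\right]
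=\frac{\tilde h^2}{4\pi v}\left[\ln\frac{8W\rho}{\tilde h}+\frac12\right]+\frac{vp^2}{2\pi}. \tag{10}
$$

To obtain the logarithm, split the integral at a momentum $k_1$ with $\tilde h/v\ll k_1\ll Mv$. In units of $\tilde h^2/4\pi v$, the two parts are $\ln(2vk_1/\tilde h)+1/2$ and $\ln(4Mv/k_1)$.

The components $\psi_\pm$ form a binary mixture with intraspecies coupling $U$ and interspecies coupling $U-2W$. Parity forbids a term $hp$, so the field and the twist can be treated separately.

At $p=0$ the squared frequencies are $\xi_k(\xi_k+2\lambda_{1,2})$, where

$$
\lambda_1+\lambda_2=U\rho,\qquad \lambda_1\lambda_2=W(U-W)(\rho^2-q^2).
$$

The zero-point energy is $-(2\sqrt M/3\pi)(\lambda_1^{3/2}+\lambda_2^{3/2})$ [14]. At fixed $\lambda_1+\lambda_2$, it changes by

$$
\frac{\sqrt M}\pi\,\frac{\delta(\lambda_1\lambda_2)}{\sqrt{\lambda_1}+\sqrt{\lambda_2}}=-\frac{h^2}{\pi v}\,\frac{r^2}{1+r}. \tag{11}
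$$

At $h=0$ the twist is a counterflow, and its effect is the Andreev-Bashkin drag [15]. The unperturbed frequencies are $\omega_{c,s}=|k|X_{c,s}/2M$, with $X_c^2=k^2+4M^2v^2r^2$ and $X_s^2=k^2+4M^2v^2$. With the counterflow, the secular equation reads

$$
\prod_\pm\left[\Big(\omega\pm\frac{kp}M\Big)^2-\frac{\omega_c^2+\omega_s^2}2\right]=\frac{(\omega_c^2-\omega_s^2)^2}4 .
$$

It is quadratic in $\omega^2$. The sum of its two positive roots shifts by

$$
-\frac{k^2p^2}{M^2}\,\frac{(\omega_c-\omega_s)^2}{2\omega_c\omega_s(\omega_c+\omega_s)} .
$$

Taking $X_c-X_s$ as the integration variable, we find the energy shift

$$
-\frac{p^2}{2\pi M}\int_0^\infty\frac{k\,(X_c-X_s)^2\,dk}{X_cX_s(X_c+X_s)}=-\frac{vp^2}{3\pi}\,\frac{(r-1)^2}{1+r}. \tag{12}
$$

We now add Eqs. (9), (11), (12) and $N-2$ times Eq. (10), and pass to the dressed parameters using Eq. (5). This yields Eq. (8) with

$$
a_h=-\frac{2r}{\pi(1+r)},\qquad a_p=\frac{N-2}\pi+\frac{2(3r-1)}{3\pi(1+r)} . \tag{13}
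$$

The terms in Eqs. (11) and (12) that grow with $r$ are absorbed exactly into $W_*$ and $M_*$.

## IV. Arbitrary repulsion. Spin-wave theory

In limit B the Bogoliubov theory fails. However, the spin still varies slowly, and we can use the hydrodynamics of a ferromagnetic liquid (compare Ref. [16]). Label the particles by $y=\int\rho\,dx$, and let $X(y,t)$ be their positions. SU($N$) symmetry and Galilean invariance fix the leading terms of the Lagrangian:

$$
L=\int dy\left[\frac M2\dot X^2-u_0+iz^\dagger\dot z-u_1\big(|\partial_yz|^2-|z^\dagger\partial_yz|^2\big)-u_2\big(1-|z\cdot z|^2\big)\right]. \tag{14}
$$

The $u_i$ are functions of $\partial_yX$. At $\partial_yX=1/\rho$, the definitions in Sec. II give $u_1=\rho^2/2M_*$ and $u_2=W_*\rho/2$.

The pairing affects spin waves with $k\lesssim M_*v_*=\rho/\beta_*$, whose energies are of order $W_*\rho$. Each loop of these modes costs a factor $k/\rho\sim1/\beta$. All other corrections are of relative order $\beta^{-2}$, up to logarithms:

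- Terms with higher gradients are suppressed by $(k/\rho)^2$.
- Short-distance corrections to $u_1$ and $u_2$ are suppressed by $W/U$.
- Eliminating $X$ produces a term quadratic in the spin energy. It is suppressed by $W_*\rho/Mv_c^2$, where $v_c$ is the sound velocity.

To one loop we may therefore set $\partial_yX=1/\rho$. Fluctuations with $k\sim\rho$ are already included in the exact $M_*$ and $W_*$. To avoid counting them twice, power divergences must be dropped, as in dimensional regularization.

To second order in $h$ and $p$, the classical energy is Eq. (9) with $M,W$ replaced by $M_*,W_*$. The $N-2$ empty components give Eq. (10) with the same replacement. The term $|z^\dagger\partial_yz|^2$ only adds contributions of order $h^2p^2$ and a Doppler shift odd in $k$.

One mode remains. Put $z_\pm=\sqrt{(1\pm\zeta)/2}\,e^{\pm i\varphi}$, with $\zeta=q/\rho$. Then $\rho\zeta$ is conjugate to $\varphi$, and the energy density is

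$$
\frac\rho{2M_*}\left[(1-\zeta^2)(\partial_x\varphi)^2+\frac{(\partial_x\zeta)^2}{4(1-\zeta^2)}\right]+\frac{W_*\rho^2\zeta^2}2 .
$$

We expand around constant $\zeta$ and $\varphi=px$. Apart from a Doppler shift, the squared frequency is $\xi_k(\xi_k+2\lambda)$, where now $\xi_k=k^2/2M_*$ and

$$
\lambda=(1-\zeta^2)\,(W_*\rho-p^2/M_*). \tag{15}
$$

The zero-point energy $-(2\sqrt{M_*}/3\pi)\lambda^{3/2}$ changes by $h^2/\pi v_*+v_*p^2/\pi$. We again obtain Eq. (8), now with

$$
a_h=-\frac2\pi,\qquad a_p=\frac N\pi . \tag{16}
$$

These constants do not depend on $\gamma$, and they coincide with the $r\to\infty$ limit of Eq. (13). Since $r=\beta\sqrt\gamma\to\infty$ in limit B, Eq. (13) holds in both limits.

## V. Spin gap. Matching to the sigma model

In the sigma model $(h,v_sp)$ is a Lorentz vector, so $\Omega$ depends only on $h^2-v_s^2p^2$. Equation (8) must therefore equal $-(h^2-v_s^2p^2)(\beta_R-\ell)/2v_s$ for some constant $\beta_R$. Comparing the coefficients of $h^2$ and $p^2$, we find

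$$
\beta_R=\beta_*+\frac{a_p+a_h}2=\beta_*+\frac{N-2}{2\pi}-\frac1{3\pi(1+r)}, \tag{17}
$$

$$
\frac{v_s}{v_*}=1+\frac{a_p-a_h}{2\beta_*}=1+\frac1{2\pi\beta_*}\left[N+2-\frac{14}{3(1+r)}\right]. \tag{18}
$$

Now set $p=0$ and choose $h\sim W_*\rho/\beta$. The omitted powers of $h$ change $\beta_R-\ell$ by $O(\beta h^2/W_*^2\rho^2)=O(1/\beta)$. The two-loop terms and the remainder in Eq. (7) are also $O(1/\beta)$, up to logarithms. Both expressions for $\Omega$ are thus valid at this field. When we equate them, $\ln h$ cancels:

$$
\ln\frac{8W_*\rho}m+\nu\ln\ln\frac hm+\ln\frac{(8/e)^\nu}{\Gamma(1+\nu)}=2\pi\nu\beta_R .
$$

To the same accuracy $\ln\ln(h/m)=\ln(2\pi\nu\beta_*)$. This gives our main result:

$$
\boxed{\;m=\frac{8W_*\rho}{e\,\Gamma(1+\nu)}\left(\frac{16\pi\nu\beta_*}e\right)^{\nu}\exp\left[-2\pi\nu\beta_*+\frac{2\nu}{3(1+r)}\right],\qquad \nu=\frac1{2S-1}.\;} \tag{19}
$$

Here $W_*$ and $\beta_*$ are given by Eq. (4). In both limits the relative error is $O(1/\beta)$, up to logarithms.

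For weak repulsion we use Eq. (5). In the variables of Ref. [5], with $r=\sqrt{g/g_0-1}$, the gap is

$$
m=\frac{8ng_0}{e\,\Gamma(1+\nu)}\left(\frac{8N\nu}{e\eta}\right)^{\nu}\exp\left[-\frac N{(N-2)\,\eta}-\frac{2\nu}3\,\frac{2r^2+2r-1}{1+r}\right]. \tag{20}
$$

At $N\to\infty$ this reduces to Eq. (1), including the factor $8/e$. At finite $N$ the leading exponent is larger by the factor $N/(N-2)$, which equals 3 for $S=1$ and $7/5$ for $S=3$. There is also a power-law prefactor and a dependence on $g/g_0$, both absent at the saddle point.

For strong repulsion, ${\cal E}\simeq(\pi^2/3)(1-4/\gamma)$, and Eq. (4) gives

$$
\beta_*\simeq\frac r{\sqrt2},\qquad W_*\simeq\frac{4\pi^2W}{3\gamma^2};\qquad \gamma\gg1 . \tag{21}
$$

The leading exponent then depends only on the ratio of the couplings. It exceeds the exponent in Eq. (1) by the factor $N\nu\sqrt{\gamma/2}$.

The calculation of Sec. IV also applies to a lattice of spins. Consider the chain $H=-\sum_i(J_1P_{i,i+1}+J_2K_{i,i+1})$, where $P$ is the permutation, $K$ is $N$ times the singlet projector, and $0<J_2\ll J_1$. Here $\rho=1$, $M_*=1/2J_1$, $W_*=2J_2$ and $r=\infty$. Half-vortices are again odd under translation [17].

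For $N=3$ this is the bilinear-biquadratic chain, with bond energy $\cos\vartheta\,{\bf S}_i\cdot{\bf S}_{i+1}+\sin\vartheta\,({\bf S}_i\cdot{\bf S}_{i+1})^2$. Its couplings are $J_1=-\cos\vartheta$ and $J_2=\cos\vartheta-\sin\vartheta$. At $\vartheta=-3\pi/4+\delta$, Eq. (19) gives the energy of one spin-1 soliton:

$$
m\simeq\frac{256\pi}{e^2}\sqrt\delta\;e^{-\pi\sqrt{2/\delta}};\qquad \delta\to0^+ . \tag{22}
$$

The exponential dependence was predicted in Ref. [18], and Eq. (22) supplies the prefactor.

## VI. Integrable line and exact solution

At $U=2W$, that is $r=1$, the model is integrable [4]. We measure momenta in units of $MU$, so that $\beta=\sqrt{2\rho}$ and $W\rho=\beta^2/4M$. Put $b=(N-2)/2$ and $f_x(k)=(k-ix)/(k+ix)$. The coupling in the singlet channel is $-bU$, and the two-body scattering matrix is

$$
\frac k{k+i}R(k),\qquad R(k)=1-\frac{iP}k+\frac{iK}{k-ib}.
$$

Its eigenvalues are $1$, $f_1$ and $1/f_b$ in the antisymmetric, symmetric traceless and singlet channels. The singlet pole describes a pair with momenta $\Lambda\pm ib/2$.

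Transposition in one space maps $R(k)$ to $R(ib-k)$. On the singlet of particles 1 and 2, the product $R_{13}(k)R_{23}(k+ib)$ therefore acts as $R(k)R(-k)=1+k^{-2}$. It follows that the pair-boson amplitude is $f_{1+b/2}/f_{b/2}$, and the pair-pair amplitude is $f_{1+b}f_1/f_b$.

As for $S=1$ [1,2], we adopt the string picture, in which the ground state is a sea of pairs with $|\Lambda|<B$. Let the superscripts $-$ and $+$ denote the restrictions of a function to the inside and outside of the sea. The density $\sigma$ and the dressed energy $\epsilon$ obey

$$
D*\sigma^-+\sigma^+=\frac1\pi,\qquad D*\epsilon^-+\epsilon^+=\frac{\Lambda^2-b^2/4}M-2\mu, \tag{23}
$$

with $\rho=2\int\sigma^-d\Lambda$ and $\epsilon(\pm B)=0$. The kernel has the Fourier transform

$$
D(\omega)=(1-e^{-|\omega|})(1+e^{-b|\omega|}).
$$

An unpaired boson has the energy $k^2/2M-\mu-T*D*\epsilon^-$, where $T(\omega)=1/[2\cosh(b\omega/2)]$. By Eq. (23) the polynomial terms cancel, and this energy equals $T*\epsilon^+$. Thus, for any $S$ and any density,

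$$
m=\int_B^\infty\frac{\epsilon(\Lambda)\,d\Lambda}{b\cosh(\pi\Lambda/b)} . \tag{24}
$$

For $S=1$ this is the expression of Ref. [1], where it was estimated by linearizing $\epsilon$ at $B$. That is not sufficient for the prefactor, because $\epsilon$ is nonlinear over the whole range that contributes. We also need $B(\rho)$ including its constant term. Both follow from matched asymptotic expansions of the kind used for the Lieb-Liniger equation [19].

Inside the sea we expand $D=2|\omega|(1-\pi\alpha|\omega|+\dots)$, where $\alpha=(1+b)/2\pi$. For functions supported on $|x|<1$, the operator $|\omega|$ acts inside this interval as follows:

$$
(1-x^2)^{-1/2}\to0,\qquad (1-x^2)^{1/2}\to1,\qquad (1-x^2)^{3/2}\to\tfrac32-3x^2,
$$

$$
\frac x{\sqrt{1-x^2}}\ln\frac{1-x}{1+x}\to\frac\pi{(1-x^2)^{3/2}} .
$$

For $B\gg1$ we therefore have

$$
2\pi\sigma\simeq\sqrt{B^2-\Lambda^2}+\frac\alpha{\sqrt{B^2-\Lambda^2}}\left[\Lambda\ln\frac{B-\Lambda}{B+\Lambda}+C_1B\right],\qquad \epsilon\simeq-\frac{(B^2-\Lambda^2)^{3/2}}{6M}, \tag{25}
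$$

where the constant $C_1$ is still to be found. Integration gives $\rho=B^2/2+\alpha B(C_1-2)+o(B)$.

Near $\Lambda=B$, the sources in Eq. (23) cancel against the smooth contribution of the distant part of the sea. What remains is a homogeneous Wiener-Hopf equation. Its kernel factorizes as $1/D(\omega)=G(i\omega)G(-i\omega)$, with

$$
G(s)=\frac{\Gamma(1+x)\,\Gamma(\frac12+bx)}{\sqrt{2\pi s}}\Big(\frac ex\Big)^x\Big(\frac e{bx}\Big)^{bx},\qquad x=\frac s{2\pi}. \tag{26}
$$

Here $G(\infty)=1$, while for small $s$

$$
G(s)=\frac1{\sqrt{2s}}\left[1-\alpha s\Big(\ln\frac s{2\pi}+\gamma_E-1\Big)-\frac{bs}{2\pi}\ln4b+\dots\right],
$$

where $\gamma_E$ is Euler's constant.

The density is finite at the edge, so its Laplace transform in $y=B-\Lambda$ is proportional to $G(s)/s$. For $y\gg1$ this gives

$$
\sigma\propto\sqrt y\left\{1+\frac1{2y}\Big[\alpha(\ln8\pi y+1)-\frac b{2\pi}\ln4b\Big]\right\}.
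$$

Equation (25) has the same form near the edge, with $\alpha[\ln(y/2B)+C_1]$ in the square brackets. Hence $\alpha C_1=\alpha(\ln16\pi B+1)-(b/2\pi)\ln4b$. Solving $\rho=\beta^2/2$ for $B$, we get

$$
B=\beta-\alpha\ln\frac{16\pi\beta}e+\frac b{2\pi}\ln4b+o(1). \tag{27}
$$

The dressed energy vanishes at the edge. Its Laplace transforms are $-C_2G(s)/s^2$ inside the sea and $C_2/[s^2G(s)]$ outside. Matching the first to $-(2By)^{3/2}/6M$ gives $C_2=\sqrt\pi B^{3/2}/2M$. For large $B$, Eq. (24) involves the second transform at $s=\pi/b$:

$$
m\simeq\frac{2b\,C_2}{\pi^2G(\pi/b)}\,e^{-\pi B/b}.
$$

Since $1/2b=\nu$, Eqs. (26) and (27) give

$$
G(\pi/b)=\frac{\sqrt{eb}}\pi\,\Gamma(1+\nu)\Big(\frac e\nu\Big)^\nu,\qquad e^{-\pi B/b}\simeq\frac{e^{-2\pi\nu\beta}}{2\sqrt b}\Big(\frac{16\pi\beta}e\Big)^{\nu+1/2}.
$$

Collecting the factors and using $2\beta^2/M=8W\rho$, we obtain

$$
m\simeq\frac{8W\rho}{e\,\Gamma(1+\nu)}\left(\frac{16\pi\nu\beta}{e^2}\right)^\nu e^{-2\pi\nu\beta}. \tag{28}
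$$

This coincides with Eq. (20) at $r=1$ for every $N$. Neither Eq. (7) nor the loop expansion was used to derive it.

## VII. Magnetic field

A magnetic field ${\cal B}$ couples to $S^z=\sum_{j>0}jQ_j$, where $Q_j=N_j-N_{-j}$ are conserved differences of Zeeman populations. We first show that only $Q_S$ is nonzero in the ground state. The argument is of the Perron-Frobenius type, as used for spin-1 lattice bosons in Ref. [20].

Choose the phases of the Zeeman components $\Psi_j$ so that $A=\Psi_0^2+2\sum_{j>0}\Psi_j\Psi_{-j}$. The off-diagonal matrix elements of the Hamiltonian are then nonpositive, and they connect all configurations with given $Q_j$ and particle number. The lowest state of each such sector is unique and positive.

It therefore overlaps with the following state, built from zero-momentum orbitals: $|Q_j|$ bosons in the component $j\,{\rm sgn}\,Q_j$ for each $j$, at most one boson with $j=0$, and singlet pairs. This state is a symmetric traceless tensor of O($N$), of rank $Q\ge\sum_j|Q_j|$. The lowest state of the sector belongs to the same representation. Within that multiplet, the Zeeman energy is lowest for $Q_S=Q$, with all other charges zero.

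The magnetic problem is thus the one studied above, with $h=Sg_L\mu_B{\cal B}$ and $S^z/L=Sq$, where $g_L$ is the Landé factor. The commensurate-incommensurate transition [5,21] occurs at ${\cal B}_c=m/Sg_L\mu_B$. Just above it, $q=\sqrt{2m(h-m)}/\pi v_s$. Equations (18) and (19) now fix both the critical field and the amplitude.

The rest of the magnetization curve lies outside the low-energy theory of Ref. [5]. To find it, we set $p=0$ and differentiate the zero-point energies of Secs. III and IV with respect to $q$, without expanding in $\zeta=q/\rho$. The empty components have $E_k^2=\omega_k^2+W^2q^2$. For the other two we use the left-hand side of Eq. (11), with $(\sqrt{\lambda_1}+\sqrt{\lambda_2})^2=W\rho\,(1+r^2+2r\sqrt{1-\zeta^2})$. To first order in $1/\beta$,

$$
\frac h{W_*\rho\,\zeta}=1+\frac1{\pi\beta_*}\left[\frac{N-2}{\sqrt2}\int_0^\infty\frac{dt}{\sqrt{t^4+2t^2+\zeta^2}}+2r-\frac{2r^2}{\big(1+r^2+2r\sqrt{1-\zeta^2}\big)^{1/2}}\right]. \tag{29}
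$$

For $r\to\infty$ the last two terms tend to $2\sqrt{1-\zeta^2}$, which is also what Eq. (15) gives. Equation (29) therefore holds in both limits, provided $\ln(1/\zeta)\ll\nu\beta_*$. Setting $\zeta=1$ gives the saturation field:

$$
h_{\rm sat}=W_*\rho\left\{1+\frac1{\beta_*}\left[\frac{N-2}{2\sqrt2}+\frac2\pi\Big(r-\frac{r^2}{\sqrt{1+r^2}}\Big)\right]\right\}. \tag{30}
$$

## VIII. Conclusions

Equation (19) gives the spin gap of the weakly paired 1D Bose gas, with no undetermined constant, for every integer spin $S\ge1$ and any repulsion. It passes three checks. The Bogoliubov and hydrodynamic calculations agree where they overlap, the limit $N\to\infty$ reproduces the saddle point of Ref. [5], and the Bethe ansatz gives the same answer at $g=2g_0$ for all $N$.

The corrections to the large-$N$ result are substantial even at the spin of chromium. For $S=3$, $g=3g_0$ and $\eta=0.1$, Eq. (20) lies below Eq. (1) by a factor of about 30. For spin-1 atoms with $c_2\ll c_0$, such as sodium, going to the Tonks-Girardeau regime does not produce a sizeable gap, because the exponent tends to $\pi\sqrt{2c_0/c_2}$. An observable gap requires a larger ratio $c_2/c_0$.

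Two limitations remain. For $S\ge2$, the model assumes equal couplings in all non-singlet channels, as in Ref. [5], and we have not treated deviations from this symmetry. For strong pairing at finite $N$, we have the gap only on the integrable line, through Eq. (24).

## References

[1] F. H. L. Essler, G. V. Shlyapnikov, and A. M. Tsvelik, J. Stat. Mech. P02027 (2009); arXiv:0811.0844.

[2] J. Cao, Y. Jiang, and Y. Wang, Europhys. Lett. **79**, 30005 (2007).

[3] J. Y. Lee, X.-W. Guan, M. T. Batchelor, and C. Lee, Phys. Rev. A **80**, 063625 (2009); C. C. N. Kuhn, X.-W. Guan, A. Foerster, and M. T. Batchelor, Phys. Rev. A **85**, 043606 (2012); H. Köper and T. Gasenzer, arXiv:2604.27885.

[4] Y. Jiang, J. Cao, and Y. Wang, arXiv:1006.2118.

[5] G. V. Shlyapnikov and A. M. Tsvelik, New J. Phys. **13**, 065012 (2011); arXiv:1103.5534.

[6] P. Hasenfratz, M. Maggiore, and F. Niedermayer, Phys. Lett. B **245**, 522 (1990); P. Hasenfratz and F. Niedermayer, Phys. Lett. B **245**, 529 (1990).

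[7] P. Hasenfratz and F. Niedermayer, Phys. Lett. B **268**, 231 (1991).

[8] M. Mariño and T. Reis, arXiv:2010.16174.

[9] E. Eisenberg and E. H. Lieb, Phys. Rev. Lett. **89**, 220403 (2002).

[10] E. H. Lieb and W. Liniger, Phys. Rev. **130**, 1605 (1963).

[11] J. N. Fuchs, D. M. Gangardt, T. Keilmann, and G. V. Shlyapnikov, Phys. Rev. Lett. **95**, 150402 (2005).

[12] Z. Ristivojevic, Phys. Rev. A **104**, 052218 (2021); arXiv:2109.15028.

[13] D. Volin, Phys. Rev. D **81**, 105008 (2010); arXiv:0904.2744.

[14] D. S. Petrov and G. E. Astrakharchik, Phys. Rev. Lett. **117**, 100401 (2016).

[15] D. V. Fil and S. I. Shevchenko, Phys. Rev. A **72**, 013616 (2005); L. Parisi, G. E. Astrakharchik, and S. Giorgini, Phys. Rev. Lett. **121**, 025302 (2018).

[16] M. B. Zvonarev, V. V. Cheianov, and T. Giamarchi, Phys. Rev. Lett. **99**, 240404 (2007); K. A. Matveev and A. Furusaki, Phys. Rev. Lett. **101**, 170403 (2008).

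[17] T. Grover and T. Senthil, Phys. Rev. Lett. **98**, 247202 (2007).

[18] B. A. Ivanov and A. K. Kolezhuk, Phys. Rev. B **68**, 052401 (2003); see also A. Läuchli, G. Schmid, and S. Trebst, Phys. Rev. B **74**, 144426 (2006).

[19] V. Hutson, Proc. Cambridge Philos. Soc. **59**, 211 (1963); V. N. Popov, Theor. Math. Phys. **30**, 222 (1977).

[20] H. Katsura and H. Tasaki, Phys. Rev. Lett. **110**, 130405 (2013).

[21] G. I. Japaridze and A. A. Nersesyan, JETP Lett. **27**, 334 (1978); V. L. Pokrovsky and A. L. Talapov, Phys. Rev. Lett. **42**, 65 (1979).
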